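\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\widetilde S}
\newcommand{\eo}{e_{\rm orb}}
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf The class of a normal surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

Let $S\subset\PP^3$ be a normal complex surface of degree $d$ which is not a cone. Its class $d^*$, the degree of the dual surface, is given by Teissier's formula [Te]
\[
d^*=d(d-1)^2-\sum_p(\mu_p+\mu'_p). \tag{1}
\]
Here $\mu_p$ is the Milnor number of the singular point $p$, and $\mu'_p$ is that of a general plane section through $p$. The formula says how much each singular point lowers the class. It leaves open how far they can lower it together. Our main result is that, whatever the singularities are,
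\[
d^*\ \ge\ \tfrac13\,d(2d-5),
\]
with equality exactly for Kummer quartics, the quartics with 16 nodes. In every degree $d\ge3$ there is a normal surface of class $d(d-2)$. So the least possible class has order of growth $d^2$. We do not determine its exact value for $d\ge5$. For a normal surface of sectional genus $g$ in any projective space, not birationally ruled, we prove the corresponding inequality $3d^*\ge d+4(g-1)$, with the same equality case.

For arbitrary normal surfaces in $\PP^3$, the best earlier bound we know is the linear one $d^*\ge d$. It holds because a general plane section of the dual surface has class $d(d-1)$. See the introduction of [Ca] for the use of lower bounds on $d^*$ in counting singular points. Better bounds were known under restrictions on the singularities. For nodal surfaces with $d\ge4$, Miyaoka's theorem [Mi] gives $d^*\ge d(d-1)^2/9$, and Wahl [Wa] extended Miyaoka's method to other singularities in terms of invariants of their resolutions. Huh [Hu] and Siersma, Steenbrink and Tib\u ar [SST] studied lower bounds for a related number, the polar degree. Huh's inequality gives $d^*\ge(d-1)^2$ when there is only one singular point. For smooth surfaces in $\PP^r$, the comparison of class and degree goes back to Marchionna [Ma].

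The proof computes the class twice: as the number of singular members of a pencil, and through the Gauss map. The two computations combine into an expression to which the logarithmic Bogomolov--Miyaoka--Yau inequality applies.

Section 1 derives this expression. Section 2 contains a local estimate at quotient singularities. Section 3 proves the inequality when the logarithmic canonical divisor is pseudo-effective. Section 4 treats the remaining surfaces in $\PP^3$, where a stronger bound holds, and gives the examples. In section 5 we analyse the case of equality and prove the main theorem.

\head{\S 1. Generalities on the class}

Let $S\subset\PP^r$ be a normal projective surface of degree $d$ and sectional genus $g$, with smooth locus $S^\circ$. Put
\[
\tau=d+4(g-1).
\]
For $r=3$ we have $\tau=d(2d-5)$.

We write $e$ for the topological Euler number. For a singular point $p$, let $m_p$ be its multiplicity and $\mu'_p$ the Milnor number of a general hyperplane section through $p$. Thus the Milnor fibre at $p$ of a general linear function has Euler number $1-\mu'_p$. For a locally closed subset $V$ of a normal surface put
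\[
\chi(V)=e(V)-\sum_p\mu'_p,
\]
the sum being over the singular points of the surface which lie in $V$.

Choose a resolution $\pi:\tS\to S$, an isomorphism over $S^\circ$, such that
\begin{itemize}
\item the reduced exceptional divisor $E=\sum E_p$ has simple normal crossings;
\item the maximal ideal of each singular point $p$ generates an invertible ideal $\OO(-Z_p)$;
\item the Gauss map extends to a morphism from $\tS$ to the Grassmannian of planes in $\PP^r$.
\end{itemize}
Let $H$ be the pull-back of the hyperplane class and $R$ that of the Pl\"ucker class. Both are nef.

The class $d^*$ is the number of points of $S^\circ$ whose tangent plane lies in a member of a general pencil of hyperplanes. If it is nonzero, it is the degree of the dual hypersurface. Let $\nu\ge0$ be the number of points whose tangent plane meets a general linear space of codimension 4. For $r=3$ we have $\nu=0$. The Schubert relation $\sigma_1^2=\sigma_{1,1}+\sigma_2$ and Kleiman's transversality theorem give
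\[
R^2=d^*+\nu. \tag{2}
\]

Since the Gauss map is a morphism, the image $\mathcal N$ of $\pi^*\Omega^1_{\PP^r}\to\Omega^1_{\tS}$ is locally free of rank 2. It is the cotangent Nash bundle, and its determinant is $\OO(R-3H)$. It agrees with $\Omega^1_{\tS}$ outside $E$. We have
\[
R\cdot H=2d+2g-2,\qquad Z_p^2=-m_p,\qquad R\cdot Z_p=\mu'_p+m_p-1. \tag{3}
\]
The first equality is adjunction on a general hyperplane section. The last one is the formula of [LT] for the multiplicity $R\cdot Z_p$ of the general polar curve at $p$. It expresses that the Milnor fibre of a general linear function is an $m_p$-sheeted cover of a disc, with $R\cdot Z_p$ simple ramification points.

\st{Proposition 1.1.} {\it $d^*=\chi(S)+\tau$.}

\pf This is the classical count of Zeuthen and Segre. Blow up the $d$ base points of a general pencil of hyperplane sections. The smooth members have Euler number $2-2g$. Each of the $d^*$ tangencies adds 1 to the Euler number of a member, and each singular point $p$ adds $\mu'_p$. Hence $e(S)+d=2(2-2g)+d^*+\sum\mu'_p$. \eop

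Consider the divisor class
\[
M=R-3H+2\sum_pZ_p .
\]
The next lemma is the standard lower bound for Mather discrepancies (compare [Is]).

\st{Lemma 1.2.} {\it $K_{\tS}+E\sim M+A$ for an effective divisor $A$ supported on $E$.}

\pf Let $\Gamma$ be a component of $E_p$, with coefficient $a$ in $Z_p$, and let $x_1,\dots,x_r$ be affine coordinates centred at $p$. Every $x_i$ vanishes along $\Gamma$ to order at least $a$. So every $dx_i\wedge dx_j$ vanishes to order at least $2a-1$, and so does the map $\det\mathcal N\to\omega_{\tS}$. \eop

\st{Proposition 1.3.} {\it $3d^*=\tau+\nu+4e(S^\circ)-M^2$.}

\pf By (2) and (3),
\[
M^2=d^*+\nu-3\tau+4\sum(\mu'_p-1).
\]
By Proposition 1.1, $\sum(\mu'_p-1)=e(S^\circ)+\tau-d^*$. Substituting gives the assertion. \eop

In $\PP^3$ we shall also use the planes through one singular point.

\st{Lemma 1.4.} {\it Let $S\subset\PP^3$ be normal and not a cone, and let $p$ be a singular point. Let $C\sim H-Z_p$ be the strict transform of a general plane section through $p$, and put $C^\circ=C\setminus E$.

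{\rm(a)} The curve $C$ is smooth, irreducible and transversal to $E$. Moreover $C^2\ge1$, $e(C^\circ)\le1$ and
\[
d^*=d(d-2)+\chi(S\setminus\{p\})-e(C^\circ).
\]

{\rm(b)} $d^*\ge R\cdot Z_p+1=\mu'_p+m_p$.}

\pf (a) The curve $C$ moves in a system without base points, and $C^2=d-m_p\ge1$ because $S$ is not a cone. So Bertini's theorem applies. Since $C$ meets $E_p$, we have $e(C^\circ)\le1$. Finally $e(C^\circ)=2-2g+\mu'_p-1$, and the formula follows from Proposition 1.1.

(b) Let $\Psi(x_0,\dots,x_3)$ be the equation of $S$, with $p=(1:0:0:0)$, and put $f=\Psi(1,x,y,z)$. The partial derivatives of $\Psi$, after removal of their fixed part on $\tS$, define members of $|R|$. Since $S$ is not a cone, $\partial\Psi/\partial x_0$ is not identically zero on $S$. On $S$ it equals $-\theta$, where $\theta=xf_x+yf_y+zf_z$.

Let $\Gamma$ be a component of $E_p$, with coefficient $a$ in $Z_p$. Let $b$ be the least order of $f_x,f_y,f_z$ along $\Gamma$. This is the coefficient of $\Gamma$ in the fixed part. Take local coordinates $(s,t)$ at a general point of $\Gamma=\{t=0\}$. Then $t\,\partial x/\partial t=ax+O(t^{a+1})$, and likewise for $y$ and $z$. Therefore
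\[
0=t\,\frac{\partial(f\circ\pi)}{\partial t}=a\theta+O(t^{a+b+1}).
\]
So $R-Z_p-E_p$ is effective. As $R$ is nef and $R\cdot Z_p>0$, we get $R\cdot E_p\ge1$ and $d^*=R^2\ge R\cdot Z_p+1$. \eop

\head{\S 2. Quotient singularities}

For a $\QQ$-divisor class $D$ on $\tS$, let $D_p$ be the $\QQ$-divisor supported on $E_p$ which has the same intersection numbers as $D$ with the components of $E_p$. Then $M_p=R_p+2Z_p$, and by (3)
\[
M_p^2=R_p^2+4(\mu'_p-1). \tag{4}
\]
At a quotient singularity we write $(S,p)\cong(\CC^2/G_p,0)$, with $G_p$ acting freely outside the origin.

We use Bogomolov's theorem [Bo]: if a rank 2 bundle $\mathcal V$ on a smooth projective surface satisfies $c_1^2>4c_2$, then it has an invertible subsheaf $\OO(D)$ such that $2D-c_1(\mathcal V)$ is big.

\st{Proposition 2.1.} {\it If $p$ is a quotient singularity, then $M_p^2\le-4/|G_p|$.}

\pf Put $n=|G_p|$. Let $u:U\to S$ be the quotient map, defined on a small ball $U\subset\CC^2\subset\PP^2$. Choose a sequence of blow-ups $\sigma:W\to\PP^2$ over the origin such that $u$ lifts to $\tilde u:\sigma^{-1}(U)\to\tS$.

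Outside $\sigma^{-1}(0)$, the bundle $\tilde u^*\mathcal N$ is $\Omega^1_U$, which is trivialized by the differentials of the coordinates. Glue it to the trivial bundle on $\PP^2\setminus\{0\}$. We obtain a holomorphic, hence algebraic, rank 2 bundle $\mathcal V$ on $W$.

The class $c_1(\mathcal V)$ has degree zero on a general line, and has the same degrees as $\tilde u^*R_p$ on the exceptional curves. So $c_1(\mathcal V)=\tilde u^*R_p$ and
\[
c_1(\mathcal V)^2=nR_p^2.
\]

Let $\ell$ be a general linear function vanishing at $p$. The differentials of such functions generate the rank 2 bundle $\mathcal N$ along the curve $E_p$. So $d\ell$, as a section of $\mathcal N$, has no zero near $E_p$. As a section of the trivial bundle, $d(\ell\circ u)$ has an isolated zero at the origin, whose index is the Milnor number $\mu(\ell\circ u)$.

Extend $d(\ell\circ u)$ from a neighbourhood of the origin to a $C^\infty$ section of the trivial bundle on $\PP^2$ with isolated zeros. The indices add up to zero. The corresponding section of $\mathcal V$ has the same zeros, except for the one at the origin. Hence $c_2(\mathcal V)=-\mu(\ell\circ u)$. The Milnor fibre of $\ell\circ u$ is an unramified $n$-sheeted cover of that of $\ell$, so $1-\mu(\ell\circ u)=n(1-\mu'_p)$. Thus
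\[
c_2(\mathcal V)=n(1-\mu'_p)-1.
\]

Since $\mathcal V$ is trivial on a general line, it has no subsheaf as in Bogomolov's theorem. Therefore $nR_p^2\le4n(1-\mu'_p)-4$, and (4) gives the assertion. \eop

\head{\S 3. The logarithmic inequality}

We use the logarithmic minimal model program for surfaces, as in [KoM] and [FA]. Let $(Y,\Delta)$ be a projective log canonical surface pair with $\Delta$ reduced, such that $Y\setminus\Delta$ has only quotient singularities. Put
\[
\eo(Y\setminus\Delta)=e(Y\setminus\Delta)-\sum_{x\in{\rm Sing}(Y\setminus\Delta)}\Big(1-\frac1{|G_x|}\Big).
\]
If $K_Y+\Delta$ is pseudo-effective, with Zariski decomposition $P+N$, then
\[
3\,\eo(Y\setminus\Delta)\ \ge\ P^2+\tfrac34N^2. \tag{5}
\]
This is Langer's form of the inequality of [Mi]. See [La], Corollary 5.2, and also [Pa], \S 2, for the value of the orbifold Euler number when the boundary is reduced.

Run the minimal model program for $(\tS,E)$ over $S$. It gives morphisms $\tS\to X\to S$ and a divisorially log terminal (dlt) pair $(X,\Delta)$. Here $\Delta$ is the reduced exceptional divisor of $X\to S$, and $K_X+\Delta$ is nef over $S$.

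Let $T$ be the set of singular points of $S$ which are not quotient singularities. Over a quotient singularity all log discrepancies are positive, so by the negativity lemma no exceptional curve survives on $X$. Over a point of $T$ some curve survives, since $X$ has only quotient singularities. Hence $X\setminus\Delta=S\setminus T$. Put
\[
\varepsilon=\eo(S\setminus T)=e(S^\circ)+\sum_{p\in{\rm Sing}\,S\setminus T}\frac1{|G_p|}.
\]
Let $L$ be the pull-back of $K_X+\Delta$ to $\tS$. Then $K_{\tS}+E=L+A'$, with $A'$ effective and exceptional over $X$. In particular $K_{\tS}+E$ is pseudo-effective if and only if $K_X+\Delta$ is.

\st{Proposition 3.1.} {\it Suppose that $K_{\tS}+E$ is pseudo-effective, and let $P+N$ be the Zariski decomposition of $K_X+\Delta$. Then
\[
3d^*\ \ge\ \tau+\nu+\tfrac13P^2 .
\]
If $3d^*=\tau$, then $\nu=0$, $P^2=0$, $4\varepsilon=N^2$, and $M_p=L_p$ for all $p\in T$.}

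\pf By Lemma 1.2, $M\equiv L+A'-A$. We have $L\cdot A'=0$ and $L\cdot A\ge0$. The part of $A'-A$ over $p$ is $M_p-L_p$, and $L_p=0$ for $p\notin T$. Hence
\[
M^2\ \le\ L^2+\sum_{p\in T}(M_p-L_p)^2+\sum_{p\notin T}M_p^2 .
\]
By Proposition 2.1 this gives
\[
4e(S^\circ)-M^2\ \ge\ 4\varepsilon-L^2-\sum_{p\in T}(M_p-L_p)^2 .
\]
The intersection form on $E_p$ is negative definite. Moreover (5) gives
\[
4\varepsilon\ \ge\ \tfrac43P^2+N^2=L^2+\tfrac13P^2.
\]
Both assertions now follow from Proposition 1.3. \eop

\head{\S 4. Surfaces in $\PP^3$, the logarithmically ruled case}

In this section $S\subset\PP^3$ is normal of degree $d\ge4$ and is not a cone.

Since $S$ is Gorenstein, its quotient singularities are rational double points, and the points of $T$ are not rational. At a rational double point, $\mu'=1$ for type $A$ and $\mu'=2$ for types $D$ and $E$.

For $p\in T$, some effective cycle $Z$ on $E_p$ has $H^1(\OO_Z)\ne0$. Such a cycle cannot lie in a fibre of a nonconstant proper morphism $\varphi$ with $R^1\varphi_*\OO_{\tS}=0$. Consequently:
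\begin{itemize}
\item[$(*)$] For $p\in T$, the curve $E_p$ is not contracted by a birational morphism to a smooth point or a quotient singularity. Nor does it lie in a fibre of a $\PP^1$-fibration.
\end{itemize}

\st{Lemma 4.1.} {\it Let $(Y,\Delta_Y)$ be a projective dlt surface pair with reduced boundary and with only rational double points outside $\Delta_Y$. Let $\Gamma\not\subset\Delta_Y$ be a smooth rational curve which meets $\Delta_Y$ in $j$ points. Then
\[
2j+\sum_{x\in(\Gamma\setminus\Delta_Y)\cap{\rm Sing}\,Y}\mu'_x\ \le\ 4+2(K_Y+\Delta_Y+\Gamma)\cdot\Gamma .
\]
In particular, suppose that $j\ge1$ and $(K_Y+\Delta_Y+\Gamma)\cdot\Gamma<0$. Then $\Gamma\setminus\Delta_Y$ is an affine line which contains at most one singular point of $Y$, of type $A$.}

\pf We use adjunction ([FA], Chapters 16 and 17). The intersection number on the right is $-2$ plus the degree of the different, which is an effective $\QQ$-divisor on $\Gamma$. Its coefficient at $x$ is at least 1 unless $(Y,\Delta_Y+\Gamma)$ is purely log terminal at $x$. In that case $x\notin\Delta_Y$, the point $x$ is a cyclic quotient of some order $n\ge1$, and the coefficient is $1-1/n$. So the coefficient is at least 1 at each point of $\Gamma\cap\Delta_Y$, and at least $\mu'_x/2$ at the other singular points. \eop

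Now run the absolute minimal model program
\[
(X,\Delta)=(X_0,\Delta_0)\to(X_1,\Delta_1)\to\dots\to(X_n,\Delta_n),
\]
and put $U_i=X_i\setminus\Delta_i$. All these pairs are dlt.

\st{Lemma 4.2.} {\it Each $U_i$ has only rational double points. The images of the curves $E_p$, $p\in T$, are the distinct connected components of $\Delta_i$. The curve $\Gamma\cong\PP^1$ contracted by $X_i\to X_{i+1}$ is of one of the following kinds.
\begin{itemize}
\item[{\rm(i)}] $\Gamma\subset\Delta_i$, and $U_{i+1}=U_i$.
\item[{\rm(ii)}] $\Gamma$ meets $\Delta_i$ in exactly one point, and $U_{i+1}=U_i\setminus\Gamma$.
\item[{\rm(iii)}] $\Gamma\subset U_i$, and $\Gamma$ is contracted to a smooth point.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, the curve $\Gamma\cap U_i$ contains at most one singular point of $U_i$, of type $A$. Moreover
\[
\chi(U_i)\ge\chi(U_{i+1}),\qquad \eo(U_i)\ge\eo(U_{i+1}).
\]}

\pf We argue by induction on $i$. The curve $\Gamma$ is smooth and rational, because $X_i$ and $X_{i+1}$ have rational singularities.

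If $\Gamma\subset\Delta_i$, then by $(*)$ it is not a whole connected component. This gives (i). If $\Gamma\not\subset\Delta_i$ meets $\Delta_i$, then Lemma 4.1 gives (ii). In particular no two components of $\Delta_i$ are joined.

If $\Gamma\subset U_i$, then $K_{X_i}\cdot\Gamma<0$ and $X_i$ has canonical singularities along $\Gamma$. So the image point is terminal, that is, smooth. On the minimal resolution of $X_i$, all curves over this point, other than the transform of $\Gamma$, are $(-2)$-curves. They arise by successive blow-ups of a smooth point, so they form a chain with the transform of $\Gamma$ attached at one end. This gives (iii).

In (ii) and (iii), if $\Gamma\cap U_i$ contains no singular point, then $\chi$ and $\eo$ both drop by 1. If it contains a singular point $x$, then $\chi$ is unchanged and $\eo$ drops by $1/|G_x|$. \eop

\st{Proposition 4.3.} {\it Suppose that $K_{\tS}+E$ is not pseudo-effective. Then $T$ consists of one point, $d^*\ge d(d-2)-7$, and $3d^*>\tau$.}

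\pf Since $K_S$ is nef, $T\ne\emptyset$. The program ends with a Mori fibre space, and there are two cases.

\medskip\noindent
I. {\it $X_n$ has Picard number one and $-(K_{X_n}+\Delta_n)$ is ample.}

Any two curves on $X_n$ meet, so $T=\{p\}$ by Lemma 4.2. By adjunction, each component of $\Delta_n$ is a smooth rational curve which meets the rest of $\Delta_n$ in at most one point. At most two components pass through a point. So $\Delta_n$ has at most two components, and $e(\Delta_n)\le3$. The surface $X_n$ is rational with $e(X_n)=3$. Hence $e(U_n)\ge0$.

A projective surface with quotient singularities, Picard number one and ample anticanonical class satisfies $\sum(1-1/|G_x|)\le3$ ([KM], Theorem 9.2). This applies to $X_n$. At a rational double point we have $\mu'_x\le\frac{16}7(1-1/|G_x|)$, since $|G_x|\ge8$ for types $D$ and $E$. So the numbers $\mu'_x$ on $U_n$ add up to at most 6. Therefore
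\[
\chi(S\setminus\{p\})=\chi(U_0)\ge\chi(U_n)\ge-6 .
\]
Lemma 1.4(a) gives $d^*\ge d(d-2)-7$.

Proposition 1.1 gives $d^*\ge\tau-5-\mu'_p$, and Lemma 1.4(b) gives $d^*\ge\mu'_p+2$. Thus $2d^*\ge\tau-3$. Since $\tau\ge12$, this implies $3d^*>\tau$.

\medskip\noindent
II. {\it There is a $\PP^1$-fibration $X_n\to B$ with irreducible fibres, and $\Delta_n\cdot F\le1$ for a general fibre $F$.}

By $(*)$, every $E_p$ with $p\in T$ has a component which dominates $B$. So $T=\{p\}$ and $\Delta_n\cdot F=1$. Let $\Phi_{i,b}$ be the reduced fibre of $U_i\to B$ over $b$. We claim:
\begin{quote}
$\chi(\Phi_{i,b})\ge0$. If $\chi(\Phi_{i,b})=0$, then every component of $\Phi_{i,b}$ has multiplicity at least 2 in the fibre.
\end{quote}

First let $i=n$. By Lemma 4.1, $\Phi_{n,b}$ is empty, or is an affine line containing at most one singular point of $U_n$, of type $A$. If it contains one, then the fibre is multiple, since a smooth Cartier divisor cannot pass through a singular point. This proves the claim for $i=n$.

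Now pass from $i+1$ to $i$, and let $b$ be the image of the contracted curve $\Gamma$. As in Lemma 4.2, $\chi(\Phi_{i,b})\ge\chi(\Phi_{i+1,b})$. So we may assume that both numbers vanish. We must show that a curve $\Gamma$ of kind (ii) or (iii) has multiplicity at least 2.

For kind (iii) this holds because $\Gamma$ maps to a smooth point of the surface lying on a multiple component of the fibre.

For kind (ii), the curve $\Gamma\cap U_i$ contains a singular point of $U_i$, because $\chi$ does not change. The transform of $\Gamma$ on the minimal resolution of $X_i$ is a $(-1)$-curve. The surface $X_i$ is also singular at $\Gamma\cap\Delta_i$, for otherwise $(K_{X_i}+\Delta_i)\cdot\Gamma=-1+\Delta_i\cdot\Gamma\ge0$. So the $(-1)$-curve meets two other components of its fibre. Its multiplicity is the sum of the multiplicities of its neighbours, hence at least 2. The claim is proved.

Let $k$ be the number of $b\in B$ with $\chi(\Phi_{0,b})=0$. The general $\Phi_{0,b}$ is an affine line, so
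\[
\chi(S\setminus\{p\})\ge e(B)-k .
\]
The curve $C$ of Lemma 1.4 has $C^2>0$, so it maps to $B$ with some degree $\delta\ge1$. By the claim, $C^\circ$ has at most $\lfloor\delta/2\rfloor$ points over each of the $k$ special points. Hence $e(C^\circ)\le\delta e(B)-k\lceil\delta/2\rceil$, and
\[
\chi(S\setminus\{p\})-e(C^\circ)\ \ge\ (1-\delta)e(B)+k(\lceil\delta/2\rceil-1).
\]
If $e(B)\le0$, the right side is nonnegative. If $e(B)=2$ and $k\ge4$, it is at least $-2$. If $e(B)=2$ and $k\le3$, the left side is at least $-2$, because $\chi(S\setminus\{p\})\ge-1$ and $e(C^\circ)\le1$.

So Lemma 1.4(a) gives $d^*\ge d(d-2)-2$. This exceeds $\tau/3$ for $d\ge4$. \eop

\st{Example 4.4.} Let $d\ge3$, and let $\varphi(x,y)$ be a binary form of degree $d-1$ with distinct roots. Consider the surface
\[
w\,\varphi(x,y)+z^d=0 .
\]
It is singular at $p=(0:0:0:1)$, where $\mu=(d-1)(d-2)^2$ and $\mu'=(d-2)^2$. Its other singularities are $d-1$ points of type $A_{d-1}$ on the line $z=w=0$. So it is normal, and by (1)
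\[
d^*=d(d-1)^2-d(d-2)^2-d(d-1)=d(d-2).
\]
In particular it is not a cone. The general planes $y=\lambda x$ cut out affine lines on $S^\circ$, so $K_{\tS}+E$ is not pseudo-effective. Thus the first bound of Proposition 4.3 is optimal up to the additive constant.

\head{\S 5. The general case}

It remains to examine equality in Proposition 3.1.

\st{Proposition 5.1.} {\it Let $S\subset\PP^3$ be normal of degree $d\ge4$ and not a cone. Suppose that $K_{\tS}+E$ is pseudo-effective and that $3d^*=\tau$. Then $S$ is a quartic with 16 nodes.}

\pf By Proposition 3.1, $P^2=0$ and $4\varepsilon=N^2\le0$. The divisor $K_{X_n}+\Delta_n$ is nef, so Lemma 4.2 and (5) give $\varepsilon\ge\eo(U_n)\ge0$. Hence $\varepsilon=0$ and $N=0$. Thus $L$ is nef with $L^2=0$. Note also that $L\cdot H=d(d-4)$.

Suppose first that $T=\emptyset$. Then $L=(d-4)H$, so $d=4$ and $d^*=4$. We have $e(S)=24-\sum\mu_p$. The equation $\varepsilon=0$ and formula (1) give
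\[
\sum\Big(\mu_p+1-\frac1{|G_p|}\Big)=24,\qquad\sum(\mu_p+\mu'_p)=32 .
\]
Therefore $\sum(\mu_p-3\mu'_p+4-4/|G_p|)=0$. The summand is $k+1-4/(k+1)$ for type $A_k$, and $k-2-4/|G_p|$ for types $D_k$ and $E_k$. It vanishes for $A_1$ and is positive otherwise. So $S$ has 16 nodes.

From now on assume that there is a point $p\in T$. We derive a contradiction.

If $d=4$, then $L\equiv0$ by the Hodge index theorem. By Proposition 3.1, $M_p=0$, and so $R\cdot Z_p=2m_p\ge4$. Lemma 1.4(b) gives $d^*\ge5$, contrary to $3d^*=12$.

Let $d\ge5$. A nef log canonical divisor on a surface is semiample ([FA], Chapter 11). So there is a fibration $X\to B$ with general fibre $F$ and $K_X+\Delta\equiv\beta F$, where $\beta>0$.

We first show that every fibre which meets $\Delta$ is irreducible. The divisor $\Delta$ is negative definite, so it contains no whole fibre. A reducible fibre meeting $\Delta$ would therefore have a component $\Gamma\not\subset\Delta$ with
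\[
\Gamma^2<0,\qquad \Delta\cdot\Gamma>0,\qquad (K_X+\Delta)\cdot\Gamma=0 .
\]
Then $K_X\cdot\Gamma<0$, so $\Gamma\cong\PP^1$ can be contracted. The result is a log canonical pair $(X',\Delta')$ with $K_{X'}+\Delta'$ nef. By Lemma 4.1, $\Gamma\setminus\Delta$ is an affine line containing at most one singular point of $X$. So $\eo(X'\setminus\Delta')<\varepsilon=0$, which contradicts (5).

It follows that every component of $\Delta$ dominates $B$, and that all fibres are irreducible. Since $K_X\cdot F=-\Delta\cdot F<0$, the fibres are rational and $\Delta\cdot F=2$. Hence $X$ has Picard number 2. Being negative definite, $\Delta$ is irreducible. So $T=\{p\}$, and $\Delta$ is a smooth double cover of $B$.

By adjunction, $2g(\Delta)-2\le(K_X+\Delta)\cdot\Delta=2\beta$. So this cover has at most $2\beta+4$ branch points. Apply Lemma 4.1 to a reduced fibre $\Gamma$, for which $(K_X+\Delta+\Gamma)\cdot\Gamma=0$. If $\Gamma$ meets $\Delta$ in two points, then $\chi(\Gamma\setminus\Delta)=0$. If it meets $\Delta$ in one point, then $\chi(\Gamma\setminus\Delta)\ge-1$. Thus
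\[
\chi(S\setminus\{p\})\ge-2\beta-4 .
\]

The curve $C$ of Lemma 1.4 is nef and satisfies $C\cdot F\ge1$. Hence
\[
-e(C^\circ)=(K_{\tS}+E+C)\cdot C\ \ge\ L\cdot C+C^2\ \ge\ \beta+1 .
\]
Moreover $H\cdot F=C\cdot F+Z_p\cdot F\ge1+E\cdot F=3$, so $3\beta\le L\cdot H=d(d-4)$. Now Lemma 1.4(a) yields
\[
3d^*\ \ge\ 3d(d-2)-9-3\beta\ \ge\ \tau+3d-9\ >\ \tau ,
\]
a contradiction. \eop

\st{Theorem 5.2.} {\it Let $S\subset\PP^3$ be a normal complex surface of degree $d$ which is not a cone. Then
\[
d^*\ \ge\ \tfrac13\,d(2d-5),
\]
and equality holds if and only if $S$ is a Kummer quartic.}

\pf For $d\le3$ the right side is at most 1. In this range $d^*\ge2$, by (1) if $S$ is smooth and by Lemma 1.4(b) otherwise.

Let $d\ge4$. If $K_{\tS}+E$ is not pseudo-effective, then Proposition 4.3 gives strict inequality. If it is pseudo-effective, then Proposition 3.1 gives the inequality, and Proposition 5.1 treats the case of equality.

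Conversely, a quartic with 16 nodes has class $36-32=4$, which is the value of the bound for $d=4$. \eop

\st{Corollary 5.3.} {\it For $d\ge3$, let $c(d)$ be the least class of a normal surface of degree $d$ in $\PP^3$ which is not a cone. Then
\[
\tfrac13\,d(2d-5)\ \le\ c(d)\ \le\ d(d-2).
\]
Every such surface satisfies
\[
\sum_p(\mu_p+\mu'_p)\le\tfrac13\,d(3d^2-8d+8),\qquad d\le\tfrac14\big(5+\sqrt{25+24d^*}\,\big).
\]}

\pf Combine Theorem 5.2 with Example 4.4 and formula (1). \eop

\st{Theorem 5.4.} {\it Let $S\subset\PP^r$ be a normal complex projective surface of degree $d$ and sectional genus $g$. Suppose that $S$ is not birationally ruled, or more generally that $K_{\tS}+E$ is pseudo-effective. Then
\[
d^*\ \ge\ \tfrac13\,(d+4g-4)\ \ge\ d .
\]
The first inequality is an equality if and only if $S$ is a Kummer quartic in a linear subspace $\PP^3$.}

\pf The first inequality follows from Proposition 3.1. The second holds because $2g-2-d=(K_{\tS}+E)\cdot H\ge0$.

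Suppose that $3d^*=\tau$. Then $\nu=0$, so the union of the tangent planes of $S$ has dimension at most 3. By a classical theorem (see [GH]), such a surface lies in a $\PP^3$, or is a cone, or is the tangent developable of a curve. A nonplanar tangent developable is not normal. For a cone, $K_{\tS}+E$ is not pseudo-effective. So $S$ lies in a $\PP^3$ and is not a cone, and Theorem 5.2 applies. \eop

\st{Remark.} Lemma 1.4(b), Example 4.4 and Theorem 5.2 give $c(3)=3$ and $c(4)=4$. Barth's sextic with 65 nodes [Ba] has class 20, so the upper bound of Corollary 5.3 is not the true value for $d=4$ or $d=6$. We do not know whether $c(d)=d(d-2)$ for all large $d$.

\head{References}
\begin{itemize}
\item[{[Ba]}] W. Barth: Two projective surfaces with many nodes, admitting the symmetries of the icosahedron, J. Algebraic Geom. 5 (1996), 173--186.
\item[{[Bo]}] F. Bogomolov: Holomorphic tensors and vector bundles on projective varieties, Math. USSR Izv. 13 (1979), 499--555.
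\item[{[Ca]}] F. Catanese: Kummer quartic surfaces, strict self-duality, and more, arXiv:2101.10501.
\item[{[FA]}] J. Koll\'ar et al.: Flips and abundance for algebraic threefolds, Ast\'erisque 211 (1992).
\item[{[GH]}] P. Griffiths, J. Harris: Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.
\item[{[Hu]}] J. Huh: Milnor numbers of projective hypersurfaces with isolated singularities, Duke Math. J. 163 (2014), 1525--1548.
\item[{[Is]}] S. Ishii: Mather discrepancy and the arc spaces, Ann. Inst. Fourier 63 (2013), 89--111.
\item[{[KM]}] S. Keel, J. McKernan: Rational curves on quasi-projective surfaces, Mem. Amer. Math. Soc. 140 (1999), no. 669.
\item[{[KoM]}] J. Koll\'ar, S. Mori: Birational geometry of algebraic varieties, Cambridge University Press, 1998.
\item[{[La]}] A. Langer: Logarithmic orbifold Euler numbers of surfaces with applications, Proc. London Math. Soc. 86 (2003), 358--396.
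\item[{[LT]}] L\^e D\~ung Tr\'ang, B. Teissier: Vari\'et\'es polaires locales et classes de Chern des vari\'et\'es singuli\`eres, Ann. of Math. 114 (1981), 457--491.
\item[{[Ma]}] E. Marchionna: Sopra una disuguaglianza fra i caratteri proiettivi di una superficie algebrica, Boll. Un. Mat. Ital. (3) 10 (1955), 478--480.
\item[{[Mi]}] Y. Miyaoka: The maximal number of quotient singularities on surfaces with given numerical invariants, Math. Ann. 268 (1984), 159--171.
\item[{[Pa]}] K. Palka: Exceptional singular $\QQ$-homology planes, Ann. Inst. Fourier 61 (2011), 745--774.
\item[{[SST]}] D. Siersma, J. Steenbrink, M. Tib\u ar: On Huh's conjectures for the polar degree, J. Algebraic Geom. 30 (2021), 189--203.
\item[{[Te]}] B. Teissier: R\'esolution simultan\'ee II, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.
\item[{[Wa]}] J. Wahl: Miyaoka--Yau inequality for normal surfaces and local analogues, Contemp. Math. 162 (1994), 381--402.
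\end{itemize}
\end{document}
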